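# Bad loci of free linear systems: the planar case and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Fernex and Lanteri described the bad locus of a free linear system, except when the system maps onto the projective plane. We settle that case. If the finite part of the map has degree $d=\prod p^{n_p}$, then, apart from fibres containing a divisor, the bad locus consists of at most $\sum_p\binom{n_p+1}{2}$ fibres. This is sharp for every $d$. We also find the exact maximum number of bad points on normal and on smooth surfaces of each degree. As an application, we give sharp bounds for the number and the total degree of the curves in the exceptional locus of Bertini's irreducibility theorem for a cover of $\mathbb P^n$.

## 1. Introduction

We work over $\mathbb C$, except in §8. Let $X$ be a normal projective variety, $\mathcal L\subseteq|L|$ a free linear system, and $f:X\to Y\subseteq\mathbb P^m$ the associated surjection. We assume $\dim Y\ge2$. The elementary case of curves is treated in [dFL].

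A point $x$ is *bad* if every member of $\mathcal L$ through $x$ is reducible or non-reduced. It is *locally bad* if every such member has at least two components through $x$, counted with multiplicity. These points form the sets $B(\mathcal L)\supseteq B_{loc}(\mathcal L)$.

For $q\in Y$, let $E_q$ be the divisorial part of the scheme $f^{-1}(q)$. Put $\Sigma=\{q:E_q\neq0\}$, a finite set [dFL, Lemma 2.1].

### Known results

* Besana, Di Rocco and Lanteri [BDL1] showed that, for $X$ smooth and $L$ ample, $B(\mathcal L)$ is finite, and is empty unless $X$ is a surface. They asked for a good bound on its cardinality. For complete systems they noted the bound $c_2(J_1L)$ and suggested $L^2/4$. Their sequel [BDL2] studies bad subschemes of greater length.
* De Fernex and Lanteri [dFL, Theorem 1.1] proved that $B(\mathcal L)=f^{-1}(\Sigma)$, with two exceptions. If $Y$ is a two-dimensional cone of degree $\ge2$, one adds the fibre over the vertex. If $Y=\mathbb P^2$, they give no description, only examples with one, two and three bad points.
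* Poonen and Slavov [PS], extending work of Benoist [Be], bounded the dimension of the locus of hyperplanes with reducible preimage. For a finite surjection onto $\mathbb P^n$, this dimension is at most one.

### New results

A *cover* is a finite surjective morphism from a normal variety. A cover of $\mathbb P^2$ is *conical at $q$* if it is branched only along lines through $q$. Define $Q\subset Y$ as follows.

* If $Y=\mathbb P^2$, then $q\in Q$ when $f$ factors through a cover of degree $\ge2$ that is conical at $q$.
* If $Y$ is a two-dimensional cone of degree $\ge2$, then $Q$ consists of the vertex.
* Otherwise $Q=\emptyset$.

Let $T_q$ be the set of points at which the ideal $I_q=\mathfrak m_q\mathcal O_X$ is not principal. Let $B_{loc}(E_q)$ be the set of points lying on at least two components of $E_q$, counted with multiplicity.

**Theorem A.** *The set $Q$ is finite, $B(\mathcal L)=f^{-1}(\Sigma\cup Q)$, and*
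$$B_{loc}(\mathcal L)=\bigcup_{q\in\Sigma}\big(B_{loc}(E_q)\cup(T_q\cap\operatorname{Supp}E_q)\big)\ \cup\ \bigcup_{q\in Q}T_q .$$

Theorem A has no exceptional case, and it follows rather directly from Bertini's theorem. Our main task is to control $Q$ when $Y=\mathbb P^2$. For a positive integer with prime factorization $d=\prod_pp^{n_p}$, put
$$N(d)=\sum_p\binom{n_p+1}{2}\ \le\ \binom{\lfloor\log_2d\rfloor+1}{2}.$$
Let $F=\mathbb C(\mathbb P^2)$.

**Theorem B.** *Suppose $Y=\mathbb P^2$, and let $d$ be the degree of the finite part $Z\to\mathbb P^2$ of the Stein factorization of $f$. Then*
$$|Q|\le N(d),$$
*and equality is attained for every $d$.*

*If equality holds, then $\mathbb C(Z)$ is a compositum of extensions of $F$ of degrees $p^{n_p}$. For $n_p=1$ the extension is conical. For $n_p\geq2$ it is $F\big(\sqrt[p]{l_1/l_0},\dots,\sqrt[p]{l_{n_p}/l_0}\big)$, where the $l_i$ define lines with no three concurrent.*

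**Theorem C.** *Consider ample free linear systems with $L^2=d$ on projective surfaces. The maximum of $|B(\mathcal L)|$ is exactly*
$$d\sum_{p\mid d}\max\Big\{\frac{n_p}{p},\ \frac1{p^2}\binom{n_p+1}{2}\Big\}\quad\text{over normal surfaces,}$$
$$d\sum_{p^2\mid d}\frac1{p^2}\binom{n_p+1}{2}\quad\text{over smooth surfaces.}$$

For example, the smooth maxima for $d=4,8,9,16$ are $3,12,3,40$.

**Theorem D.** *Suppose $f:X\to\mathbb P^2$ is finite of degree $d$, and let $g$ be the genus of a general member of $\mathcal L$.*

1. *We have $|Q|\le\binom\nu2$, where $\nu=4+\lceil4(g-1)/d\rceil$. This is sharp for every $\nu\ge2$. In particular, $|Q|\le15$ if $X$ is smooth and $K_X\cdot L\le0$.*
2. *If $X=\mathbb P^2$, then $|Q|\le4$, and this is sharp.*

For a cover $h:Z\to\mathbb P^n$, call an irreducible curve $\Gamma$ in the dual space *splitting* if $h^{-1}(H)$ is reducible for general $H\in\Gamma$. By [PS], all but finitely many hyperplanes with reducible preimage lie on splitting curves. For $n=2$, the splitting lines are the pencils centred at the points of $Q$. Theorem B extends to splitting curves of all degrees.

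**Theorem E.** *A cover of $\mathbb P^n$ of degree $d$, with $n,d\ge2$, has at most $N(d)$ splitting curves, and their degrees add up to at most $d$. Each bound is attained for all $n$ and $d$.*

In §8 we prove the sharp analogue of Theorem B for separable covers in positive characteristic. To my knowledge, Theorems B–E, this analogue, and the planar case of Theorem A are new. In §3 we also correct two assertions of [dFL]. References to [dFL] are to the September 2004 preprint, which I have not compared with the journal version.

## 2. Conical covers

We identify covers of $\mathbb P^2$ with finite extensions of $F$. We often use the fact that a fibre of a finite surjection of degree $\delta$ between normal varieties has at most $\delta$ points.

For $q\in\mathbb P^2$, let $t_q:\mathbb P^2\dashrightarrow\mathbb P^1$ be the projection from $q$, and put $F_q=\mathbb C(t_q)\subset F$.

**Lemma 2.1.**

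1. *A finite extension $M/F$ is conical at $q$ if and only if $M=FF'$ for a finite extension $F'/F_q$. In that case $[M:F]=[F':F_q]$.*
2. *A cover conical at $q$ has exactly one point over $q$.*
3. *Subextensions and Galois closures of extensions conical at $q$ are conical at $q$. Extensions conical at distinct points are linearly disjoint over $F$.*

*Proof.* Let $\Delta\subset\mathbb P^1$ be finite and nonempty, and let $U$ be the complement of the corresponding lines through $q$. Then $t_q:U\to\mathbb P^1\setminus\Delta$ is an $\mathbb A^1$-bundle, so it induces an isomorphism of fundamental groups. The Riemann existence theorem gives (1).

Let $\mathbb B$ be a small ball centred at $q$. The bundle $\mathbb B\cap U\to\mathbb P^1\setminus\Delta$ has connected fibres, so $\pi_1(\mathbb B\cap U)\to\pi_1(U)$ is onto. Hence a connected covering of $U$ stays connected over $\mathbb B\cap U$. This gives (2).

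The first assertion of (3) follows from the definition. Given extensions conical at $q\neq q'$, the intersection of their Galois closures is branched at most along the line $qq'$. It equals $F$ because $\mathbb A^2$ is simply connected. So the Galois closures are linearly disjoint. ∎

Suppose $Y=\mathbb P^2$. As $X$ is normal, $f$ factors through a cover exactly when $\mathbb C(X)$ contains the corresponding extension. Therefore
$$q\in Q\iff F_q\text{ is not algebraically closed in }\mathbb C(X).\tag{2.1}$$
The set $Q$ does not change if $X$ is replaced by the Stein factor $Z$. A nontrivial conical cover has at least two branch lines. So each $q\in Q$ is the intersection of two branch lines of $Z\to\mathbb P^2$, and $Q$ is finite.

## 3. Description of the bad loci

### Proof of Theorem A

Fix $q\in Y$. For every $x\in f^{-1}(q)$, the members of $\mathcal L$ through $x$ are the pull-backs of the hyperplanes through $q$. They form a system $\mathcal L_q$ with base ideal $I_q$ and fixed part $E_q$. Write $\mathcal L_q=E_q+\mathcal M_q$, where $\mathcal M_q$ is a system of Weil divisors. Every member of $\mathcal M_q$ is nonzero, since hyperplane sections of $Y$ have positive dimension.

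*The base locus of $\mathcal M_q$ is $T_q$.* If $I_q$ is principal at $x$, the equation of a general member of $\mathcal L_q$ generates it, so this member equals $E_q$ near $x$. Conversely, suppose a member with equation $s$ equals $E_q$ near $x$. For the equation $s'$ of any other member, $s'/s$ has no pole through $x$, so it is regular at $x$ by normality. Thus $s$ generates $I_q$ at $x$.

We claim:

> (∗) If $q\notin Q$, a general member of $\mathcal M_q$ is prime. If $q\in Q$, every member is a sum of at least two nonzero effective divisors, each containing $T_q$.

Let $\pi_q$ be the projection from $q$. The system $\mathcal M_q$ defines $\pi_q\circ f$, which is a morphism off the set $T_q$ of codimension $\ge2$. If $\dim\pi_q(Y)\ge2$, then $q\notin Q$, and (∗) is Bertini's theorem [J, Théorème 6.3].

Otherwise $Y$ is a plane or a two-dimensional cone with vertex $q$. Let $C$ be the smooth projective curve whose function field is the algebraic closure of $\mathbb C(\pi_q(Y))$ in $\mathbb C(X)$. Let $A$ be the pull-back of $\mathcal O(1)$ to $C$, and put $\varepsilon=\deg A$. Then $\varepsilon\ge2$ if and only if $q\in Q$. For the plane this is (2.1), and for a cone we have $\varepsilon\geq\deg Y$.

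Let $\sigma:X'\to X$ be the normalized blow-up of $I_q$, that is, the normalized graph of $\pi_q\circ f$. There is a morphism $\psi:X'\to C$ with integral general fibre, and $(\sigma,\psi):X'\to X\times C$ is finite. So $\sigma$ is finite on each fibre of $\psi$. Consequently $A_c=\sigma_*\psi^*(c)$ is a nonzero effective divisor with support $\sigma(\psi^{-1}(c))$, and it is prime for general $c$. Every member of $\mathcal M_q$ has the form
$$A_{c_1}+\dots+A_{c_\varepsilon}.\tag{3.1}$$
If $x\in T_q$, then $\sigma^{-1}(x)$ has positive dimension by Zariski's main theorem, so it maps onto $C$. Hence $x\in A_c$ for all $c$. This proves (∗).

The formula for $B(\mathcal L)$ follows at once. For $x\in f^{-1}(q)$, consider the least number of components through $x$ of a member of $\mathcal M_q$. This number is

* $0$ if $x\notin T_q$;
* $1$ if $x\in T_q$ and $q\notin Q$;
* at least $2$ if $x\in T_q$ and $q\in Q$.

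Adding the components of $E_q$ through $x$ gives the formula for $B_{loc}(\mathcal L)$. ∎

**Remark.** This formula corrects [dFL, Theorem 1.2]. For the minimal resolution of the quadric cone with vertex $q$, we have $T_q=\emptyset$, and $E_q$ is the reduced exceptional curve. So $B_{loc}(\mathcal L)=\emptyset$, whereas that theorem gives the whole curve.

It is also asserted in [dFL] that the planar case does not occur for complete systems. This holds for ample systems on smooth surfaces, but it fails on normal surfaces.

**Proposition 3.1.** *If $\mathcal L$ is complete, $Y=\mathbb P^2$ and $q\in Q$, then the curve $C$ above has positive genus and $T_q\subseteq\operatorname{Sing}X$. Every finite set $\Phi\subset\mathbb P^2$ is the set $Q$ of a complete ample free net on a normal surface.*

*Proof.* Write $I_q\mathcal O_{X'}=\mathcal O(-E')$, so that $\sigma^*L\cong\psi^*A\otimes\mathcal O(E')$. Then $H^0(C,A)$ embeds in $H^0(X',\sigma^*L)=H^0(X,L)$ as a space of sections vanishing on $E'$. This subspace is proper because $L$ is free. So $h^0(A)\le2\le\deg A$, and $C$ is not rational. A rational map from a smooth variety to such a curve is a morphism, so $T_q\subseteq\operatorname{Sing}X$.

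For each $q\in\Phi$, let $g_q$ be the equation of four general lines through $q$. Let $X$ be the fibre product of the double planes $z_q^2=g_q$. It is Cohen–Macaulay, and it is regular in codimension one because $\prod g_q$ is squarefree. So it is normal. Since
$$f_*\mathcal O_X=\bigoplus_{I\subseteq\Phi}\mathcal O(-2|I|),$$
$X$ is connected and $h^0(f^*\mathcal O(1))=3$. The minimal nontrivial intermediate covers are the double planes branched along $\prod_{q\in I}g_q$ with $I\ne\emptyset$. Such a cover is conical only when $|I|=1$. Hence $Q=\Phi$. ∎

## 4. How conical subcovers interact

Let $h:Z\to\mathbb P^2$ be a cover of degree $d$. For each $q\in Q$, choose an extension $M_q\subseteq\mathbb C(Z)$ that is conical at $q$ and has the least possible degree $e_q>1$. By Lemma 2.1(3), $M_q/F$ has no proper intermediate field. So the Galois group $G_q$ of its Galois closure $\widetilde M_q$ acts primitively on the $e_q$ embeddings of $M_q$.

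For a prime $p$, call $q$ *$p$-cyclic* if $G_q\cong\mathbb Z/p$. In that case write $M_q=F(\sqrt[p]{u_q})$, and put
$$v_q=\operatorname{div}(u_q)\bmod p\ \in\ \operatorname{Div}(\mathbb P^2)\otimes\mathbb F_p .$$
The group $F^*/F^{*p}$ embeds in $\operatorname{Div}(\mathbb P^2)\otimes\mathbb F_p$, so $v_q\ne0$. The support of $v_q$ consists of lines through $q$. There are at least two of them, since $\deg v_q=0$.

Call a $p$-cyclic point $q$ *linked* if the support of $v_q$ shares a line with the support of $v_{q'}$ for another $p$-cyclic point $q'$. We use the following notation:

* $Q_p$ is the set of linked $p$-cyclic points;
* $V_p$ is the span of the $v_q$ with $q\in Q_p$, and $s_p=\dim V_p$;
* $Q_0=Q\setminus\bigcup_pQ_p$.

Vectors attached to distinct points are not proportional, so $s_p\neq1$.

**Proposition 4.1.**

1. *The compositum of all the $M_q$ has degree $\prod_{q\in Q_0}e_q\cdot\prod_pp^{s_p}$. In particular, this number divides $d$.*
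2. *We have $|Q_p|\le\binom{s_p+1}{2}$. If equality holds and $s_p>0$, then $V_p$ is spanned by the differences of $s_p+1$ lines with no three concurrent.*
3. *We have $|h^{-1}(q)|\le d/e_q$ for all $q\in Q$, and $|h^{-1}(q)|\le d/p^2$ for $q\in Q_p$.*

*Proof.* (1) We use a standard commutator argument for subdirect products (compare [BM]). Let $G$ be the Galois group of the compositum of the $\widetilde M_q$, and put $J_q=\ker(G\to G_q)$. Fix $q$, and let $q_1,\dots,q_k$ be the other points of $Q$. We may assume $k\ge1$.

By Lemma 2.1(3), each $J_{q_i}$ maps onto $G_q$. The iterated commutator
$$[\dots[[J_{q_1},J_{q_2}],J_{q_3}],\dots,J_{q_k}]$$
lies in $\bigcap_iJ_{q_i}$, because the $J_{q_i}$ are normal. It maps onto $\gamma_k(G_q)$, the $k$-th term of the lower central series.

Suppose $q$ is not $p$-cyclic for any $p$. A maximal subgroup of a finite nilpotent group is normal of prime index, so a nilpotent primitive permutation group is cyclic of prime order. Hence $G_q$ is not nilpotent. Then $\gamma_k(G_q)$ is a nontrivial normal subgroup of a primitive group, so it is transitive. Thus $\bigcap_iJ_{q_i}$ is transitive on the embeddings of $M_q$. This means that $M_q$ is linearly disjoint from the compositum of *all* the other $\widetilde M_{q_i}$. Each such $q$ therefore contributes a factor $e_q$ to the degree.

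By Kummer theory, the $p$-cyclic $M_q$ generate an extension of degree $p^r$, where $r$ is the rank of their vectors $v_q$. The support of an unlinked vector shares no line with the other supports. So $r$ equals $s_p$ plus the number of unlinked $p$-cyclic points. Different primes give coprime degrees, and (1) follows.

(2) The argument resembles Gerzon's bound for equiangular lines [LS]. For a line $\ell$, let $\lambda_\ell\in V_p^*$ be the coefficient of $\ell$. For $q\in Q_p$, choose distinct lines $\ell,\ell'$ in the support of $v_q$, and put
$$P_q=\lambda_\ell\lambda_{\ell'}\in\operatorname{Sym}^2V_p^* .$$
Then $P_q(v_q)\ne0$. For $q'\ne q$ we have $P_q(v_{q'})=0$, since $\ell$ and $\ell'$ do not both contain $q'$. So the $P_q$ are linearly independent, and $|Q_p|\le\binom{s_p+1}{2}$.

Suppose equality holds. Then the $P_q$ form a basis, so an element of $\operatorname{Sym}^2V_p^*$ vanishing at every $v_q$ is zero.

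Assume that the support of some $v_q$ has at least three lines. As $q$ is linked, one of them, $\ell_1$, lies in the support of some $v_{q'}$ with $q'\in Q_p\setminus\{q\}$. Let $\ell_2,\ell_3$ be two others. For a suitable $\kappa\in\mathbb F_p^*$, the form $\lambda_{\ell_3}(\lambda_{\ell_1}-\kappa\lambda_{\ell_2})$ vanishes at $v_q$. It also vanishes at all the other vectors, so it is zero. The symmetric algebra is a domain, so $\lambda_{\ell_1}=\kappa\lambda_{\ell_2}$. Then $\ell_2$ also contains $q'$, which is impossible.

So each $v_q$ is a multiple of a difference of two lines. Regard it as an edge joining these lines. We obtain a simple graph with $\binom{s_p+1}{2}$ edges. If its connected components have $a_i+1$ vertices, then $\sum a_i=s_p$, and there are at most $\sum\binom{a_i+1}{2}$ edges. This forces the graph to be complete on $s_p+1$ vertices. Distinct edges correspond to distinct points $q$, so no three of the lines are concurrent.

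(3) The first bound follows from Lemma 2.1(2). For the second, let $q$ be linked to $q'$ by a line $\ell$, and let $\ell'$ be another line in the support of $v_q$. The cover $W$ with function field $M_qM_{q'}$ has Galois group $G_q\times G_{q'}\cong(\mathbb Z/p)^2$.

The inertia group of $\ell'$ is $G_q\times1$, and that of $\ell$ maps onto $G_{q'}$. So they generate the Galois group. As the group is abelian, each inertia group fixes the whole preimage of its line. Thus the Galois group acts trivially on the fibre over $q$, which must be a single point. Since $Z\to W$ has degree $d/p^2$, the bound follows. ∎

## 5. Proofs of Theorems B and C

For each $q\in Q_0$, choose a prime $p(q)$ dividing $e_q$. For $q\in Q_p$, put $p(q)=p$. Let $r_p$ be the number of $q\in Q_0$ with $p(q)=p$. Proposition 4.1 gives
$$r_p+s_p\le n_p,\qquad \#\{q:p(q)=p\}\le r_p+\binom{s_p+1}{2}\le\binom{n_p+1}{2}.\tag{5.1}$$

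### The bound and the equality case in Theorem B

Summing (5.1) over $p$ gives $|Q|\le N(d)$.

Suppose equality holds. If $n_p\ge2$, then (5.1) forces $s_p=n_p$, $r_p=0$ and $|Q_p|=\binom{n_p+1}{2}$. Proposition 4.1(2) then gives the stated extension of degree $p^{n_p}$. If $n_p=1$, then $s_p=0$ and $r_p=1$. Proposition 4.1(1) now forces $e_q=p(q)$ for all $q\in Q_0$. The extensions found have a compositum of degree $d$, which is therefore $\mathbb C(Z)$.

### The bounds in Theorem C

A general net in $\mathcal L$ is free, and its bad locus contains $B(\mathcal L)$. So we may assume that $f$ is a cover of $\mathbb P^2$ of degree $d$. Then $B(\mathcal L)=f^{-1}(Q)$. By Proposition 4.1 and (5.1),
$$|B(\mathcal L)|\le d\sum_p\Big(\frac{n_p-s_p}{p}+\frac1{p^2}\binom{s_p+1}{2}\Big).$$
Each summand is convex in $s_p\in[0,n_p]$, so it is largest at an endpoint. This is the bound for normal surfaces.

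Now let $X$ be smooth and $q\in Q$. We argue as in [BDL1], with the notation of (3.1). Here $E_q=0$, $T_q=f^{-1}(q)$, and $L$ is numerically equivalent to $\varepsilon A_c$. For $c\neq c'$, the divisors $A_c$ and $A_{c'}$ have no common component, and both contain $T_q$. Therefore
$$|f^{-1}(q)|\le A_c\cdot A_{c'}=d/\varepsilon^2\in\mathbb Z .$$
Since $p(q)\mid e_q\mid\varepsilon$, we get $p(q)^2\mid d$ and $|f^{-1}(q)|\le d/p(q)^2$. With (5.1), this is the bound for smooth surfaces.

### Sharpness

We use three types of abelian extension of degree $p^n$. The first type consists of Hirzebruch's Kummer covers [H]. Below, $l,l_i,l_i'$ are linear forms.

* **Type I:** $F\big(\sqrt[p]{l_1/l_0},\dots,\sqrt[p]{l_n/l_0}\big)$. The $\binom{n+1}{2}$ points $l_i=l_j=0$ lie in $Q$.
* **Type II:** $F\big(\sqrt[p]{l_1/l_1'},\dots,\sqrt[p]{l_n/l_n'}\big)$. The $n$ points $l_i=l_i'=0$ lie in $Q$.
* **Type III**, for $n=1$: $F\big(\sqrt[p]{\phi/l^p}\big)$, where $\phi=0$ is a smooth curve of degree $p$.

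For each $p\mid d$, choose one such extension with $n=n_p$. Take all the branch curves general, so that their union has only nodes. The compositum is an abelian cover of degree $d$. Using Type I throughout gives $N(d)$ distinct points of $Q$. This completes the proof of Theorem B.

The stabilizer of a point over a node is generated by the inertia groups of the two branches. At the points listed above, it has order $p^2$ for Type I with $n\ge2$, and order $p$ for Type II. These types therefore contribute $\frac d{p^2}\binom{n+1}{2}$ and $\frac{dn}p$ bad points respectively. Use Type II when $n_p=1$, and the better of the two types otherwise. This attains the normal bound.

For the smooth bound, use Type I when $n_p\ge2$ and Type III when $n_p=1$. At every node the two inertia groups then meet trivially. So the cover is everywhere locally of the form $(x,y)\mapsto(x^a,y^b)$. The surface is smooth and attains the bound. ∎

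## 6. Proof of Theorem D

For a cover of $\mathbb P^2$ of degree $\delta$, define the *weight* of a line $\ell$ to be $1-r/\delta$, where $r$ is the number of points over a general point of $\ell$. Write $w(\ell)$ for the weight in $X$ and $w_q(\ell)$ for the weight in $M_q$. The weight in any intermediate cover is at most $w(\ell)$.

Write $M_q=F\cdot\mathbb C(C_q)$, where $C_q\to\mathbb P^1$ has degree $e_q$. The Riemann–Hurwitz formula, applied to a general member of $\mathcal L$ and to $C_q$, gives
$$\sum_\ell w(\ell)\le2+\frac{2g-2}{d},\qquad\sum_{\ell\ni q}w_q(\ell)\ge2-\frac2{e_q}.\tag{6.1}$$
Clearly also $w_q(\ell)\le1-1/e_q$.

### Part (1)

Put $y_\ell=\min\{1,2w(\ell)\}$ for each branch line $\ell$. Then $y_\ell\ge w_q(\ell)/(1-1/e_q)$. By (6.1), $\sum_\ell y_\ell\le\nu$, and $\sum_{\ell\ni q}y_\ell\ge2$ for every $q\in Q$.

Let $\mathcal A$ be any set of at most $\nu$ lines, and let $a_q$ be the number of them through $q$. Counting pairs of lines gives
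$$\sum_{q\in Q}(a_q-1)\le\sum_{q\in Q}\binom{a_q}2\le\binom\nu2 .$$
The polytope $\{0\le y_\ell\le1,\ \sum y_\ell\le\nu\}$ has integral vertices. So $(y_\ell)$ is a convex combination of indicator vectors of such sets $\mathcal A$. Averaging gives
$$|Q|\le\sum_{q\in Q}\Big(\sum_{\ell\ni q}y_\ell-1\Big)\le\binom\nu2 .$$
The Type I cover with $p=2$ and $\nu$ branch lines has $4+4(g-1)/d=\nu$ and attains the bound. Finally, if $X$ is smooth and $K_X\cdot L\le0$, then $2g-2\le d$, so $\nu\le6$.

### Part (2)

For a net of plane curves of degree $k$, (6.1) gives $\sum w(\ell)\le3-3/k<3$. Call $\ell$ *heavy* if $w(\ell)\ge1/2$. There are at most five heavy lines. By Lüroth's theorem, every curve rationally dominated by $X=\mathbb P^2$ is rational. In particular $C_q\cong\mathbb P^1$.

**Claim.** *The line $\ell$ through two points $q,q'\in Q$ is heavy.*

Take $\ell$ as the line at infinity and $t_q,t_{q'}$ as affine coordinates. Let $r,r'$ be the numbers of points of $C_q,C_{q'}$ over $\infty$. Let $W$ be the cover with function field $M_qM_{q'}$. Its part $W^\circ$ over $\mathbb A^2$ is the product of two copies of $\mathbb P^1$ with $r$ and $r'$ points removed. So the units of $W^\circ$ modulo constants have rank $r+r'-2$.

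The divisor $\ell$ corresponds to the exceptional curve of the blow-up of $(\infty,\infty)\in\mathbb P^1\times\mathbb P^1$. Pull this blow-up back to $C_q\times C_{q'}$ and normalize. We obtain at least one curve dominating $\ell$ for each of the $rr'$ points over $(\infty,\infty)$. So $W\setminus W^\circ$ has $b\ge rr'$ components.

Their preimages in $X=\mathbb P^2$ are defined by $b$ forms. The degree-zero Laurent monomials in these forms have norms that are units on $W^\circ$, and the divisors of these norms span a group of rank $b-1$. Hence $rr'-1\le r+r'-2$, so $r=1$ or $r'=1$. If, say, $r=1$, then $w(\ell)\ge1-1/e_q\geq1/2$. This proves the claim.

Suppose $Q$ contains five points $q_0,\dots,q_4$, and write $e_i=e_{q_i}$. Five points with no four collinear have at most two collinear triples, so they determine at least six lines. Hence four of our points, say $q_1,\dots,q_4$, lie on a line $\ell$.

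For $q_i\in\ell$, the other lines through $q_i$ have total weight at least $1-1/e_i\ge1/2$, by (6.1). If $q_0\in\ell$, the total weight is at least $5/2+1/2=3$, which is impossible. So $q_0\notin\ell$, and the heavy lines are exactly $\ell$ and the four lines $\ell_i=q_0q_i$. Let $l$ and $l_i$ be their equations.

Order the points so that $e_1\le\dots\le e_4$. Then
$$3>\sum_{i=1}^3\Big(1-\frac1{e_i}\Big)+\Big(2-\frac2{e_4}\Big)+\big(w(\ell)-w_{q_4}(\ell)\big).\tag{6.2}$$
This forces $e_1=e_2=e_3=2$ and $e_4\le3$. The branch lines of an intermediate double cover are heavy. So $M_{q_i}=F(\sqrt{l_i/l})$ whenever $1\le i\le4$ and $e_i=2$.

* If $e_4=2$, then $\mathbb C(X)$ contains the genus one field $F_{q_0}\big(\sqrt{l_2l_3l_4/l_1^3}\big)$. This is impossible.
* If $e_4=3$, then $w_{q_4}(\ell)$ is $0$, $\frac13$ or $\frac23$. The weight of $\ell$ in the degree six cover $M_{q_1}M_{q_4}$ is respectively $\frac12$, $\frac12$ or $\frac56$. So the right side of (6.2) is at least $\frac32+\frac43+\frac16=3$, again a contradiction.

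Thus $|Q|\le4$. For sharpness, take
$$(a:b:c)=\big((x^2+y^2)^2:(x^2-y^2)^2:z^4\big).$$
The functions $a/b$, $a/c$, $b/c$ and $(a-b)/c$ are squares in $\mathbb C(X)$. They give four distinct points of $Q$. ∎

## 7. Proof of Theorem E

Let $R$ be the branch locus of $h$. For a hyperplane $H\not\subset R$, the irreducible components of $h^{-1}(H)$ correspond to the connected components of the unramified covering $h^{-1}(H\setminus R)\to H\setminus R$.

**Lemma 7.1.** *Let $h:Z\to\mathbb P^2$ have a splitting curve $\Gamma$ of degree $e\ge2$, with dual curve $\Theta\subset\mathbb P^2$. Let $h':Z'\to\mathbb P^2$ be the largest intermediate cover not branched along $\Theta$. Then:*

1. *every other splitting curve of $h$ is splitting for $h'$;*
2. *$\deg(Z\to Z')\ge e$.*

*Proof.* We first set up the monodromy for any irreducible curve $\Lambda$ of degree $k$ in the dual plane.

Choose a dense open set $\Lambda^\circ$ of smooth points $H\in\Lambda$ on which $|H\cap R|$ is finite and constant. The punctured lines $H\setminus R$ form a fibre bundle over $\Lambda^\circ$. So the pairs $(H,D)$, with $D$ a component of $h^{-1}(H)$, form a finite unramified covering of $\Lambda^\circ$.

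Let $U_\Lambda\subset\mathbb P^2$ be the complement of the dual variety of $\Lambda$ and of the finitely many lines in $\Lambda\setminus\Lambda^\circ$. Exactly $k$ lines of $\Lambda$ pass through each $y\in U_\Lambda$. The triples $(y,H,D)$ with $y\in H\cap U_\Lambda$ form an unramified covering of $U_\Lambda$.

Fix a general point $y$ of $U=U_\Lambda\setminus(R\cup\Theta)$. Let $H_1,\dots,H_k\in\Lambda$ be the lines through it, and put $S=h^{-1}(y)$. For each $i$, the sets $D\cap S$, with $D$ a component of $h^{-1}(H_i)$, form a partition $\mathcal P_i$ of $S$. The group $\pi_1(U,y)$ acts on $S$ and on the pairs $(H_i,D)$, and the map $(H_i,D)\mapsto D\cap S$ is equivariant.

Let $\mathcal N$ be the normal subgroup generated by the meridians of $\Theta$. The fibre of $h'$ over $y$ is $S/\mathcal N$. The components of $h'^{-1}(H_i)$ are the images of those of $h^{-1}(H_i)$.

(1) Let $\Lambda\ne\Gamma$ be splitting. By biduality, $\Theta$ is neither a line nor the dual of $\Lambda$, so it meets $U_\Lambda$. Hence $\mathcal N$ fixes every pair $(H_i,D)$. The parts of $\mathcal P_i$ are then unions of $\mathcal N$-orbits, and they have disjoint images in $S/\mathcal N$. Thus $h'^{-1}(H_i)$ is reducible.

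(2) Take $\Lambda=\Gamma$. This curve is neither a line nor the dual of a branch component of $h'$. So a general $H\in\Gamma$ is transverse to the branch curve of $h'$. The number of components of $h'^{-1}(H)$ is constant on the connected set of all transverse lines, and by Bertini's theorem it is one. Hence every part of every $\mathcal P_i$ meets every $\mathcal N$-orbit.

Fix an orbit $O$. Its size is $\delta=\deg(Z\to Z')$. Each induced partition $\mathcal P_i|_O$ has at least two parts, so $\delta\ge2$. We may therefore assume $e\ge3$.

A general tangent line of $\Gamma$ is simply tangent. So a meridian of $\Theta$ transposes two of the $H_i$. For each of the other $e-2$ lines, it fixes all the pairs $(H_i,D)$. Indeed, near a general point of $\Theta$ these lines are single-valued holomorphic functions of $y$ with values in $\Gamma^\circ$.

The monodromy group of the line sections of an irreducible plane curve is the full symmetric group [ACGH, Ch. III, §1]. The image of $\mathcal N$ in this group $\mathfrak S_e$ is normal and contains a transposition, so it is all of $\mathfrak S_e$. Now $\mathcal N$ permutes the partitions $\mathcal P_i|_O$ as it permutes the indices. By double transitivity, these partitions are all equal or pairwise distinct.

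If they were all equal, every meridian would preserve each part of the common partition, because $e-2\geq1$. This contradicts the transitivity of $\mathcal N$ on $O$. So they are pairwise distinct. Then the surjection $\mathcal N\to\mathfrak S_e$ factors through the action on $O$, and $e!\le\delta!$. ∎

*The case $n=2$.* Take any finite set of splitting curves, and let $\Gamma_1,\dots,\Gamma_s$ be those that are not lines. Applying the lemma $s$ times gives a factorization
$$d=d_0d_1\cdots d_s,\qquad d_i\ge\deg\Gamma_i\ge2\quad(1\le i\le s),$$
and a cover of degree $d_0$ for which all the chosen lines are still splitting. By Theorems A and B, there are at most $N(d_0)$ of these lines.

Since $N(ab)\ge N(a)+1$ for $b\ge2$, the number of chosen curves is at most $N(d_0)+s\le N(d)$. Since $\binom{j+1}2\le2^j-1$, we also have $N(d_0)\le d_0-1$. So the total degree is at most
$$d_0-1+d_1+\dots+d_s\le d.$$

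*The case $n>2$.* Given finitely many splitting curves, choose a general plane $P\subset\mathbb P^n$. By Bertini's theorem, the normalization of $h^{-1}(P)$ is a cover of $P$ of degree $d$. The map $H\mapsto H\cap P$ is a general linear projection of the dual space. It sends the given curves to distinct plane curves of the same degrees. These are splitting, because a disconnected covering of $H\setminus R$ stays disconnected over $(H\cap P)\setminus R$. So the planar bounds apply.

*Sharpness.* For $n=2$, Theorem B provides a cover with $N(d)$ splitting lines. For the degree bound, let $\Gamma$ be a smooth curve of degree $d$ in the dual plane. Then
$$Z=\{(y,H)\in\mathbb P^2\times\Gamma:y\in H\}$$
is a cover of $\mathbb P^2$ of degree $d$. The preimage of a general $H\in\Gamma$ has the proper component $H\times\{H\}$, so $\Gamma$ is splitting. For $n>2$, pull both examples back by a linear projection $\mathbb P^n\dashrightarrow\mathbb P^2$ and take the normalization of $\mathbb P^n$ in the resulting field. ∎

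## 8. Positive characteristic

**Theorem 8.1.** *Let $k$ be algebraically closed of characteristic $p_0>0$. Let $\mathcal L$ be a net defining a separable cover $f:X\to\mathbb P^2_k$ of degree $d=\prod p^{n_p}$. Then*
$$|f(B(\mathcal L))|\le\frac{p_0^{n_{p_0}}-1}{p_0-1}+\sum_{p\ne p_0}\binom{n_p+1}{2},$$
*and this is sharp for every $d$.*

*Proof.* The pull-back of a general line through $q$ is reduced. It is reducible exactly when $F_q$ is not separably closed in $k(X)$.

Now *define* an extension to be conical at $q$ if it equals $FF'$ with $F'/F_q$ finite and separable. Lemma 2.1(3) still holds. Its first assertion follows from Galois theory, as $F/F_q$ is purely transcendental. The second holds because $F=\operatorname{Frac}(F_q\otimes_kF_{q'})$ and a tensor product of fields over $k$ is a domain.

Apply the arguments for Proposition 4.1(1), (2) and for (5.1) to any finite subset of $f(B(\mathcal L))$. Only the $p_0$-cyclic points need different treatment. Their fields $M_q$ generate an extension with group $(\mathbb Z/p_0)^s$, and they are distinct subextensions of degree $p_0$. So there are at most $(p_0^s-1)/(p_0-1)$ of them. At most $n_{p_0}-s$ other points are assigned the prime $p_0$. The bound follows.

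For sharpness, use Type I for each $p\ne p_0$, and adjoin roots of
$$z_i^{p_0}-z_i=\alpha_ix+\beta_iy\qquad(1\le i\le n_{p_0}),$$
where $x,y$ are affine coordinates and $\alpha_i,\beta_i\in k$ are general. Each nontrivial $\mathbb F_{p_0}$-combination of the right sides has a simple pole at infinity. By Artin–Schreier theory, this extension has degree $p_0^{n_{p_0}}$. Each such combination defines a subextension conical at the point where its zero line meets the line at infinity. By generality, $\mathbb F_{p_0}$-independent combinations give distinct points. ∎
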